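\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Optimal rates of universality in locally dependent linear models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact risk formulas for regularized regression with $p\asymp n$ are usually derived for Gaussian covariates. Lahiry and Sur showed that the formulas for the Lasso and ridge remain valid when each row of the design splits into independent blocks of size $d=o((n/\log n)^{1/5})$. They asked what happens when the dependence is local but there are no independent blocks. We answer this question and determine the rate of universality. For sub-Gaussian covariates with dependence of range $d$, the minimum of the empirical risk over any delocalized set differs from its Gaussian counterpart by at most $\sqrt{d/n}$, up to logarithms. The loss can be any smooth loss, the penalty is arbitrary, and no convexity is needed. A lower bound for the square loss shows that the dependence on both $d$ and $n$ is optimal. The same rate holds, up to a factor $n^{o(1)}$, for every dependency graph of degree $n^{o(1)}$ on the blocks. For the Lasso and ridge we deduce universality of the optimum and of the estimator for all $d=o(n)$ and all dependency graphs of bounded degree.
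\end{abstract}

\section{Introduction}

When the number of features $p$ is comparable to the sample size $n$, the risk of many regularized estimators can be computed exactly in the limit. The main tools are approximate message passing \cite{BM}, leave-one-out arguments \cite{EK} and the convex Gaussian min-max theorem \cite{TAH,MM}. Most of these computations assume a Gaussian design, and universality theorems carry them over to other designs \cite{KM,MS,HS}.

Basis expansions and genetic markers produce covariates that are dependent without being linear images of independent variables. Motivated by these examples, Lahiry and Sur \cite{LS} studied rows made of independent blocks of size at most $d$. For the Lasso and ridge, with diagonal covariance and $d=o((n/\log n)^{1/5})$, they proved universality of the optimum and of the optimizer with an unspecified $o(1)$ error. Tsuda and Imaizumi \cite{TI} reached $d=o(n^{1/4})$ with an error of order $(d^2/\sqrt n)^{1/3}$, both up to logarithms. This leaves two questions. How large is the error really? And, as asked in \cite[Section 8]{LS}, is independence between the blocks needed?

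To fix the setting, let $Y=X\beta_0+\xi$, where $X\in\R^{n\times p}$ has rows $x_1,\dots,x_n$. In terms of the error $\theta=\beta-\beta_0$, the penalized empirical risk and its optimum over a set $S$ are
\begin{equation}\label{risk}
R(\theta,X)=\frac1n\sum_{i=1}^n\ell(x_i^T\theta-\xi_i)+f(\theta),\qquad R_S(X)=\inf_{\theta\in S}R(\theta,X).
\end{equation}
Let $\cG$ be the Gaussian design with the same covariance as $X$. Informally, we prove the following.

\medskip
\textit{Suppose that the rows of $X$ are independent and sub-Gaussian, and that each block of covariates depends only on a few neighbouring blocks. If $S$ is bounded and every $\theta\in S$ has norm at most $\alpha$ on each block, then}
\[
|E R_S(X)-E R_S(\cG)|\lesssim\alpha
\]
\textit{up to lower order factors, whatever the set $S$, the penalty $f$ and the block sizes.}
\medskip

When $S$ is a single point, this is the Berry--Esseen rate for $x_i^T\theta$. Thus minimizing over exponentially many points costs essentially nothing. For the Lasso and ridge, with dependence of range $d$, we show that $\alpha$ can be taken of order $\sqrt{(d+\log n)/n}$.

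\subsection{Outline of the results}
Section \ref{sec_ex} defines local dependence and gives examples. Section \ref{sec_pre} lists the assumptions, and Section \ref{sec_main} states the upper bounds. Section \ref{sec_ill} shows that the rate for the optimum cannot be improved. Section \ref{sec_lit} compares the results with earlier work. The theorems are proved in Section \ref{sec_pf}, and Section \ref{sec_disc} describes what remains open. The lemmas are proved in the Appendix.

\subsection{Notations}
We write $[k]=\{1,\dots,k\}$, and $\|\cdot\|$ for the Euclidean and operator norms. Products and powers of vectors, such as $uu'$ and $u^3$, are entrywise. For a function of an $n\times p$ matrix, $\nabla_i$ and $\nabla_i^2$ are the gradient and Hessian in row $i$. The constants $c,C>0$ depend only on the number $K\ge1$ in the assumptions and, in statements about the Lasso and ridge, on $\lambda$. The constant $C_0$ is absolute. All three may change from line to line.

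\section{Examples of locally dependent designs}\label{sec_ex}

Fix a partition of $[p]$ into blocks $I_1,\dots,I_k$, and write $v_b$ for the restriction of $v\in\R^p$ to $I_b$.

\begin{definition}
Let $\Gamma$ be a graph on $[k]$. A random vector $x\in\R^p$ is $\Gamma$-dependent if $(x_b)_{b\in A}$ and $(x_b)_{b\in A'}$ are independent whenever $A,A'\subset[k]$ are disjoint and no edge joins them.
\end{definition}

Let $B(b,r)$ be the ball of radius $r$ around $b$ in the graph distance, and put $V(r)=\max_b|B(b,r)|$. Then $V(r+r')\le V(r)V(r')$. We say that $\Gamma$ has \emph{polynomial growth} if $V(r)\le Kr^K$ for all $r\ge1$.

\subsection{Independent blocks}
If $\Gamma$ has no edges, then $V\equiv1$ and the blocks are mutually independent. This is the model of \cite{LS}, which covers additive and functional regression after a basis expansion. (The definition there is phrased for pairs of coordinates, but the proofs use independence of whole blocks.)

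\subsection{Sequences and images}
Suppose that the covariates are markers along a chromosome, and that sets of markers more than $d$ positions apart are independent. In general such a sequence cannot be cut into independent pieces. Cutting it into intervals of length $d$ makes it $\Gamma$-dependent for a path $\Gamma$, so $V(r)\le2r+1$. In the same way, an image with finite range of dependence has $V(r)\le(2r+1)^2$.

\subsection{Additive models with interactions}\label{ex_int}
Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. Consider the regression function $\sum_{\{j,l\}}h_{jl}(U_j,U_l)$, where each variable occurs in a bounded number of pairs. Expand each $h_{jl}$ in a fixed number of products $\phi_a(U_j)\phi_{a'}(U_l)$ of nonconstant trigonometric basis functions. There is one block for each pair, and two blocks are adjacent when the pairs share a variable. The rows are isotropic and sub-Gaussian, and $\Gamma$ has bounded degree but may be connected. The squared $L^2$ error of an estimator equals the squared Euclidean error of its coefficients.

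\section{Preliminaries}\label{sec_pre}

\subsection{Assumptions}

\begin{assumption}[Design and noise]\label{A1}
We have $p\le Kn$. The rows $x_i$ are independent, centred and $\Gamma$-dependent. They have covariance $\Sigma\succeq K^{-1}I$ and satisfy $Ee^{v^Tx_i}\le e^{K\|v\|^2/2}$ for all $v$. The $\xi_i$ are independent of each other and of the design, with $Ee^{\xi_i^2/K}\le2$.
\end{assumption}

It follows that $\Sigma\preceq KI$. The matrix $\Sigma$ need not be diagonal, and the noise need not be centred. The design $\cG$ with independent $N(0,\Sigma)$ rows also satisfies Assumption \ref{A1}.

\begin{assumption}[Loss]\label{A2}
The loss $\ell:\R\to[0,\infty)$ has $\ell(0)\le1$ and a $1$-Lipschitz derivative.
\end{assumption}

Up to scaling, this includes the square, Huber, Cauchy and Tukey losses.

\subsection{Choice of penalty function}
Our first theorem allows any penalty that is bounded below. For unconstrained estimators we consider the two penalties studied in \cite{LS}, with the same restriction on the Lasso tuning parameter.

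\begin{assumption}[Lasso and ridge]\label{A3}
The blocks have size at most $d$, with $kd\le Kn$, and $\Gamma$ has degree at most $K$. The loss is $\ell(z)=z^2/2$, and $\|\beta_0\|_\infty\le K/\sqrt n$. Either $f(\theta)=\lambda\|\beta_0+\theta\|^2/2$ with $\lambda>0$, or $f(\theta)=\lambda\|\beta_0+\theta\|_1/\sqrt n$ with $\lambda\ge\lambda_0$, where $\lambda_0$ is a sufficiently large constant depending on $K$.
\end{assumption}

For independent blocks, the condition on $kd$ can always be arranged by merging small blocks and enlarging $K$. We write $\hat\theta_X$ for a minimizer of $R(\cdot,X)$ over $\R^p$, and put
\[
\delta=\sqrt{(d+\log n)/n}.
\]

\section{Main result}\label{sec_main}

For $\alpha>0$ define
\[
\cT(\alpha)=\{\theta:\|\theta\|\le K,\ \max_b\|\theta_b\|\le\alpha\},\qquad N=1+k+\alpha^{-1},\qquad Q=\log N\cdot\inf_{r\ge1}V(r)N^{1/r},
\]
where $r$ runs over the integers.

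\begin{theorem}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $n^{-1/2}\le\alpha\le1$. For every nonempty $S\subset\cT(\alpha)$, every $f:S\to\R$ bounded below and every $1$-Lipschitz $\psi:\R\to\R$,
\[
|E\psi(R_S(X))-E\psi(R_S(\cG))|\le C\alpha\,Q^{C_0}.
\]
\end{theorem}

For independent blocks $Q=\log N$. Under polynomial growth, the choice $r=\lceil\log N\rceil$ gives $Q\le C\log^{K+1}N$. If $\Gamma$ has degree at most $D\geq 1$, then $V(r)\le(D+1)^r$, and so
\begin{equation}\label{Qdeg}
Q\le(D+1)\exp\big(2\sqrt{\log(D+1)\log N}\big)\log N.
\end{equation}
Suppose that the blocks have size at most $d$ and that $\|\theta\|_\infty=O(n^{-1/2})$ on $S$. The error is then $O(\sqrt{d/n}\,\log^Cn)$ under polynomial growth, and $n^{o(1)}\sqrt{d/n}$ whenever $D=n^{o(1)}$. The set used in \cite[Theorem 4.1]{LS} lies in $\cT(Cd\sqrt{\log n/n})$. Hence the $o(1)$ term of that theorem is $O(dn^{-1/2}\log^Cn)$.

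The Lasso and ridge estimators lie in a smaller set, and this gives the range $d=o(n)$.

\begin{theorem}\label{T2}
Let Assumptions \ref{A1} and \ref{A3} hold, and let $\delta\le c$. Put $\epsilon_n=\delta\log^C(1/\delta)$ if $\Gamma$ has polynomial growth, and $\epsilon_n=\delta^c$ otherwise. For every $1$-Lipschitz $\varrho:\R^p\to\R$, with probability at least $1-Cn^{-2}$,
\[
|R_{\R^p}(X)-R_{\R^p}(\cG)|\le C\epsilon_n
\qquad\text{and}\qquad
|\varrho(\hat\theta_X)-\varrho(\hat\theta_\cG)|\le C\sqrt{\epsilon_n}.
\]
\end{theorem}

\begin{remark}
Both estimators have bounded norm by Lemma \ref{Ldeloc}. Taking $\varrho=\|\cdot\|$ therefore shows that the squared estimation errors differ by at most $C\sqrt{\epsilon_n}$. In particular, the Gaussian risk formulas apply to the interaction model of Section \ref{ex_int}.
\end{remark}

\section{Illustration}\label{sec_ill}

Two examples show that the factor $\alpha$ in Theorem \ref{T1} is the right one. Both have independent blocks, so they apply to every graph $\Gamma$.

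First take i.i.d.\ bounded standardized entries with third moment $\mu_3\ne0$. Let $\xi=0$, $f=0$ and $\ell(z)=(1+\sin z)/2$. Let $S$ consist of one vector, with $j$ entries equal to $\alpha=j^{-1/2}$ and the others zero. The characteristic function of $x_1^T\theta$ at $1$ is $\exp(-\frac12-\mathrm{i}\mu_3\alpha/6+O(\alpha^2))$. Hence the expected optima differ by $|\mu_3|e^{-1/2}\alpha/12+O(\alpha^2)$.

For the square loss a single point gives no error at all, because the mean depends only on the covariance. The minimization itself, however, produces an error of the same order.

\begin{theorem}\label{T3}
There are absolute constants $K,C,c,c_0>0$ with the following property. For all large $n$ and all $2\le d\le c_0n$, there is a model satisfying Assumption \ref{A1} with independent blocks of size $d$, and a set $S\subset\cT(C\delta)$, such that for $\ell(z)=z^2/2$ and $f=0$,
\[
|ER_S(X)-ER_S(\cG)|\ge c\sqrt{d/n}.
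\]
\end{theorem}

The noise in this example is Gaussian with nonzero mean, as when an intercept is omitted.

\section{Related Literature}\label{sec_lit}

For independent entries, Korada and Montanari \cite{KM} proved universality of the optimum of a box-constrained Lasso by the Lindeberg method \cite{Cha}. Han and Shen \cite[Theorem 2.3]{HS} treated general losses and arbitrary delocalized sets, with rate $n^{-1/6}$ up to logarithms. Montanari and Saeed \cite{MS} reduced qualitative universality to a central limit theorem for $x_i^T\theta$. Lahiry and Sur \cite{LS} combined that reduction with Stein's method and a leave-$d$-out bound. Tsuda and Imaizumi \cite{TI} extended the argument of \cite{HS} to independent blocks with non-diagonal covariance. The papers \cite{LS,TI} are the closest to ours. We improve their rates and their range of $d$, and we drop the independence of blocks. On the other hand, \cite{HS,TI} allow finitely many moments and nonsmooth losses, which we do not.

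Mallory, Huang and Austern \cite{MHA} allow dependence between observations in logistic regression. Koehler and Sohn \cite{KS} show that convex least squares problems can be universal without any delocalization. For maxima of sums of independent vectors, rates close to $n^{-1/2}$ with unrestricted covariance were recently obtained in \cite{CCKK,LM}. Applying such bounds with the rows as summands gives nothing here, since a net of $S$ has $e^{cn}$ points.

Several of our tools are borrowed. The smoothed minimum and Gaussian integration by parts with replicas come from spin glass theory \cite{CH,Tal}. Lemma \ref{Lpath} is in the spirit of the zero bias transformation \cite{GR} and of Stein's method for dependency neighbourhoods \cite{CS}, and it uses the colouring argument of \cite{Jan}. Lemma \ref{Lgrowth} follows \cite{BM,MM}. Lemma \ref{Ldeloc} combines the leave-$d$-out idea of \cite{LS} with Widman's hole-filling iteration \cite{Wid}. The passage from optima to optimizers through a gap is as in \cite{HS}.

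\section{Proofs}\label{sec_pf}

The Lindeberg method bounds third derivatives of a smoothed minimum one at a time, and these derivatives grow as the smoothing is removed. We use only second derivatives. We join $X$ to $\cG$ by a path along which the derivative is a Hessian paired with nearly centred random matrices. The gradient of the empirical risk in the design has rank one, and this forces cancellation in the pairing.

\subsection{Compactness property}

In the next two lemmas, Assumptions \ref{A1} and \ref{A3} hold and $\delta\le c$.

\begin{lemma}\label{Lgrowth}
With probability at least $1-Ce^{-cn}$, we have $\|X\|+\|\xi\|\le C\sqrt n$ and, for every $\theta\in\R^p$,
\[
\|\theta-\hat\theta_X\|\le C(\sqrt\Delta+\Delta),\qquad\text{where }\Delta=R(\theta,X)-R(\hat\theta_X,X).
\]
\end{lemma}

\begin{lemma}\label{Ldeloc}
With probability at least $1-Cn^{-2}$, we have $\|\hat\theta_X\|\le C$ and $\max_b\|(\hat\theta_X)_b\|\le C\delta^c$. Under polynomial growth, $\delta^c$ can be replaced by $\delta$.
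\end{lemma}

\subsection{Universality of the optimum}

Choose a countable dense subset of $\{(\theta,f(\theta)):\theta\in S\}$. This exhibits $R_S$ as a decreasing limit of optima over finite subsets of $S$. So in this subsection we may assume that $S$ is finite.

\begin{lemma}\label{Lconc}
Let Assumption \ref{A1} hold, let $\ell$ be continuous with $0\le\ell(z)\le2+z^2$, and let $\|\theta\|\le K$ on $S$. Then $E\exp\{tn(R_S(X)-ER_S(X))\}\le\exp(Cnt^2)$ for $|t|\le c$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
Assumption \ref{A2} gives $(\ell')^2\le2\ell$ and $\ell(z)\le2+z^2$. By Lemma \ref{Lconc}, both optima have standard deviation at most $Cn^{-1/2}\le C\alpha$. It therefore suffices to take $\psi(t)=t$. Fix an integer $r\ge1$ and put $V=V(r)$. The letter $M$ denotes a quantity bounded by $C(VN^{1/r})^{C_0}$, which may change from line to line.

\medskip
\textbf{Step 1: Truncation and discretization.}
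Let $L=C\sqrt{\log N}$ with $C\ge2K$ large. Put $\chi(t)=t$ for $t\le L^2/2$, and $\chi(t)=L\sqrt{2t}-L^2/2$ for larger $t$. The loss $\tilde\ell=\chi\circ\ell$ satisfies $0\le\tilde\ell\le\ell$ and $|\tilde\ell'|\le L$, and $\tilde\ell'$ is $2$-Lipschitz.

Let $\tilde\theta$ minimize the risk with loss $\tilde\ell$, and let $\theta^{(i)}$ minimize it with the $i$th term deleted. Comparing the two minimizations, and using that $\chi$ is strictly increasing, gives
\[
\ell(x_i^T\tilde\theta-\xi_i)\le\ell(x_i^T\theta^{(i)}-\xi_i)=:\zeta_i.
\]
The variable $\zeta_i$ is subexponential, because $\theta^{(i)}$ is independent of $(x_i,\xi_i)$. Evaluating the original risk at $\tilde\theta$, we see that truncation lowers the expected optimum by at most $\max_iE[\zeta_i;\zeta_i>L^2/2]\le1/N\le\alpha$. From now on we use $\tilde\ell$.

Choose an $\alpha$-net of $S$, contained in $S$, with at most $(1+2K/\alpha)^p$ points. Send each $\theta$ to a nearest net point, and then shrink that point radially until its norm is a multiple of $\alpha$. Give each image point the least penalty among its preimages. The image lies in $\cT(\alpha)$, and no point moves by more than $2\alpha$. So the optimum changes by at most $2L\alpha\|X\|/\sqrt n$, which has mean at most $CL\alpha$ by \eqref{ver}.

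The new set is a union of at most $CN$ slices $S_j$ on which the norm is constant. By Lemma \ref{Lconc},
\[
0\le\min_jER_{S_j}-E\min_jR_{S_j}\le Cn^{-1/2}\log N.
\]
All these estimates hold for both designs, so it is enough to treat one slice, of radius $\rho\le K$. If $\rho=0$ the design plays no role. Otherwise condition on $\xi$, replace $\theta$ by $\theta/\rho$, and put $\ell_i(z)=\tilde\ell(\rho z-\xi_i)/\rho$. By mollification we may take $\ell_i\in C^2$.

We have reached the following problem. The set $S$ is a finite subset of the unit sphere with $\max_b\|\theta_b\|\le\alpha\le1$, and
\[
H(\theta,W)=\sum_{i=1}^n\ell_i(w_i^T\theta)+F(\theta),\qquad|\ell_i'|,|\ell_i''|\le L,
\]
where $w_i$ are the rows of $W$. With $m=n+\log|S|$ and the same $N$ as before, we shall prove
\begin{equation}\label{core}
|E\min_SH(\cdot,X)-E\min_SH(\cdot,\cG)|\le ML\alpha m\log N.
\end{equation}
To deduce the theorem, apply \eqref{core} with $\min(1,\alpha/\rho)$ in place of $\alpha$, multiply by $\rho/n$, and use $m\le Cn\log N$. Note that on the unit sphere $\alpha^2\ge1/k\ge1/N$.

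\medskip
\textbf{Step 2: The smoothed minimum.}
Put $\eta=1/(L\alpha)$ and
\[
\Phi(W)=-\eta^{-1}\log\sum_{\theta\in S}e^{-\eta H(\theta,W)}.
\]
Then $|\Phi-\min_SH|\le L\alpha m$. Let $\cV=\{v:\|v\|\le1,\ \max_b\|v_b\|\le2\alpha\}$. The next lemma is the main estimate. Its first term does not involve $\eta$.

\begin{lemma}\label{Lhess}
Let $T_1,\dots,T_n$ be deterministic symmetric $p\times p$ matrices, and put $\cB_\theta(a,v)=\sum_ia_iv^TT_i\theta$. Suppose that, for some $A_1,A_2\ge0$,
\begin{equation}\label{bil}
|\cB_\theta(a,v)|\le A_1\|a\|\|v\|+A_2\qquad\text{for all }\theta\in S,\ a\in[-1,1]^n,\ v\in\cV.
\end{equation}
Let $W=W^0+\sqrt g\,G$, where $W^0$ is deterministic, $0<g\le1$ and $G$ has i.i.d.\ $N(0,1)$ entries. Then
\[
\Big|\sum_iE\tr(T_i\nabla_i^2\Phi(W))\Big|\le CLA_1\sqrt{n/g}+C(L+\eta L^2)A_2.
\]
\end{lemma}

\textbf{Step 3: Universality of the smoothed minimum.}
Our path erases a few random neighbourhoods in each row and restores the covariance with Gaussian noise. Put $\gamma=1+2r^{-1}\log N$ and $\epsilon=(2KV)^{-2}$. Let $\kappa$ be the probability density proportional to $e^{-\gamma t}$ on $(0,r+1)$. For $s\in[0,1]$ take i.i.d.\ radii $\tau_{ib}$, independent of $X$, with law
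\[
\nu_s=(1-\epsilon s)\delta_0+\epsilon s\,\kappa(t)\,dt,
\]
where $\delta_0$ is the point mass at $0$. Define $\tilde X$ blockwise by
\[
\tilde x_{ib'}=\mu_{ib'}x_{ib'},\qquad\mu_{ib'}=\prod_{b=1}^k\min\{1,(\dist(b,b')+1-\tau_{ib})_+\}.
\]
The radius $\tau_{ib}$ affects only blocks in $B(b,r)$. The covariance $\Sigma_s$ of $\tilde x_i$ has blocks $E[\mu_{ib}\mu_{ib'}]\Sigma_{bb'}$, and $|1-E\mu_{ib}\mu_{ib'}|\le2\epsilon sV$. Each block row of $\Sigma$ has at most $V$ nonzero blocks, so $\|\Sigma_s-\Sigma\|\le2K\epsilon sV^2=s/(2K)$. Therefore
\begin{equation}\label{Om}
\frac{s}{2K}I\preceq\Omega_s:=\Sigma-(1-s)^2\Sigma_s\preceq CsI.
\end{equation}
Let $\cG_s$ have i.i.d.\ $N(0,\Omega_s)$ rows, independent of $(X,\tau)$, and set $W_s=(1-s)\tilde X+\cG_s$. The rows of $W_s$ have covariance $\Sigma$. Also $W_0=X$, and $W_1$ has the law of $\cG$.

\begin{lemma}\label{Lpath}
For each $s\in(0,1)$ there are symmetric matrices $T_1,\dots,T_n$ and a number $t_*\ge0$, all functions of $(X,\tau)$, such that $Et_*\le Cm$ and:
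\begin{enumerate}
\item[(a)] $\big|\frac{d}{ds}E\Phi(W_s)-\sum_iE\tr(T_i\nabla_i^2\Phi(W_s))\big|\le ML\alpha m/s$;
\item[(b)] condition \eqref{bil} holds with $A_1=M\alpha\sqrt{t_*/s}$ and $A_2=M\alpha^2t_*/s$.
\end{enumerate}
Moreover, $|E\Phi(W_{1/N})-E\Phi(X)|\le ML\alpha m$.
\end{lemma}

By \eqref{Om} we can write $\cG_s=\sqrt g\,G+G'$, with $g=s/(2K)$ and $G'$ independent of $G$. Apply Lemma \ref{Lhess} conditionally on $(X,\tau,G')$ and use Lemma \ref{Lpath}. This gives
\[
\Big|\frac d{ds}E\Phi(W_s)\Big|\le\frac Ms\Big(L\alpha\sqrt{nm}+(L+\eta L^2)\alpha^2m+L\alpha m\Big)\le\frac{ML\alpha m}s.
\]
Integrate over $[1/N,1]$, and add the last bound of Lemma \ref{Lpath} and the smoothing error. This proves \eqref{core}.
\end{proof}

\subsection{Universality of the optimizer}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $S$ be the deterministic set described by the two bounds of Lemma \ref{Ldeloc}. After enlarging $K$ in Theorem \ref{T1}, we have $S\subset\cT(\alpha)$ with $\alpha=C\delta$ or $\alpha=C\delta^c$, according to the case. Since $k\le Kn/d$, we have $N\le C\delta^{-4}$. Use Theorem \ref{T1}, the bounds on $Q$ that follow it, and Lemma \ref{Lconc}. For each fixed nonempty $D\subset S$ and each $Z\in\{X,\cG\}$, they give
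\begin{equation}\label{close}
|R_D(Z)-ER_D(\cG)|\le C\epsilon_n\quad\text{with probability at least }1-n^{-2}.
\end{equation}
Taking $D=S$ and using Lemma \ref{Ldeloc} proves the first claim.

Let $\bar\varrho$ be a median of $\varrho(\hat\theta_\cG)$. For $0<t\le1$ put $D=\{\theta\in S:\varrho(\theta)\ge\bar\varrho+t\}$, and suppose that $D$ is nonempty. With positive probability, $\varrho(\hat\theta_\cG)\le\bar\varrho$, Lemmas \ref{Lgrowth} and \ref{Ldeloc} hold for $\cG$, and \eqref{close} holds for both $D$ and $S$. On this event Lemma \ref{Lgrowth} gives $R_D(\cG)\ge R_S(\cG)+ct^2$. Hence
\[
ER_D(\cG)-ER_S(\cG)\ge ct^2-C\epsilon_n.
\]
Take $t$ to be a large multiple of $\sqrt{\epsilon_n}$. Then \eqref{close} gives $R_D(Z)>R_S(Z)$, and so $\hat\theta_Z\notin D$, with probability at least $1-2n^{-2}$. Apply the same argument to $-\varrho$. By Lemma \ref{Ldeloc}, we get $|\varrho(\hat\theta_Z)-\bar\varrho|\le t$ for both designs with the stated probability.
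\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $k=\lfloor c_0n/d\rfloor$ and $p=kd$. Take independent blocks
\[
x_{ib}=(\varepsilon_{ib},\sqrt{1+\varepsilon_{ib}}\;g_{ib}),
\]
where $\varepsilon_{ib}$ is a uniform sign and $g_{ib}\sim N(0,I_{d-1})$ is independent of it. The rows are centred, isotropic and sub-Gaussian with an absolute constant. Let $\xi_i\sim N(\mu,1)$ with $\mu\in\{-1,1\}$. Let $S$ consist of the vectors in $\cT(C\delta)$ whose first coordinate in every block is $k^{-1/2}$.

For either design, let $U$ be the matrix of the remaining columns and $w$ the remaining coordinates. The risk is $\|Uw-y\|^2/(2n)$, where $y$ is $\xi$ minus $k^{-1/2}$ times the sum of the first columns of the blocks. For the design $X$ we have $y_i=\xi_i-\bar\varepsilon_i$, with $\bar\varepsilon_i=k^{-1/2}\sum_b\varepsilon_{ib}$.

We first remove the constraint on $w$. If $c_0$ is small, \eqref{ver} gives $U^TU\succeq(n/4)I$ with probability at least $1-2e^{-cn}$. The least squares solution then satisfies $\|\hat w\|\le2\|y\|/\sqrt n$ and $\|\hat w_b\|\le4\|U_b^TP_{-b}y\|/n$. Here $P_{-b}$ projects onto the orthogonal complement of the columns of $U$ outside block $b$. Given $\xi$ and all columns of the design except $U_b$, the vector $U_b^TP_{-b}y$ is centred Gaussian with covariance at most $2\|y\|^2I$. So for large $K$ and $C$, the solution $\hat w$ is feasible with probability $1-O(n^{-2})$. Since $w=0$ is always feasible, Cauchy--Schwarz gives
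\[
ER_S=\frac1{2n}E[y^TPy]+O(1/n)=\frac12E[y_1^2P_{11}]+O(1/n),
\]
where $P$ projects onto the orthogonal complement of the columns of $U$. The second equality holds because changing the sign of a row of $U$ preserves the law of $(U,y)$.

For $\cG$, the main term does not depend on the sign of $\mu$. For $X$, its two values differ by $2|E\bar\varepsilon_1P_{11}|$. It therefore suffices to prove $|E\bar\varepsilon_1P_{11}|\ge c\sqrt{d/n}$.

Let $u$ be the first row of $U$, and let $A$ be the Gram matrix $U^TU-uu^T$ of the other rows. Outside an event of probability $2e^{-cn}$, the spectrum of $A$ lies in $[n/4,4n]$. Condition on such an $A$. Then $P_{11}=1/(1+u^TA^{-1}u)$. Let $u^0$ be $u$ with block $b$ set to zero, and let $z$ equal $\sqrt2g_{1b}$ on block $b$ and zero elsewhere. Put $q=(u^0)^TA^{-1}u^0$ and $\Delta=2z^TA^{-1}u^0+z^TA^{-1}z$. By Taylor's theorem,
\[
2E[\varepsilon_{1b}P_{11}]=E\Big[\frac1{1+q+\Delta}-\frac1{1+q}\Big]\le-E\frac{\Delta}{(1+q)^2}+E\Delta^2.
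\]
We have $E[\Delta\mid u^0]\ge d/(4n)$ and $E\Delta^2\le C_0d^2/n^2$. Also $Eq\le4p/n\le1$, so $E(1+q)^{-2}\ge1/4$ by Jensen's inequality. For small $c_0$ this gives $E[\varepsilon_{1b}P_{11}]\le-d/(64n)$. Summing over $b$ and removing the conditioning,
\[
E\bar\varepsilon_1P_{11}\le-\frac{\sqrt k\,d}{64n}+Ce^{-cn}\le-c\sqrt{d/n}.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec_disc}

Up to lower order factors, the optimum of a penalized empirical risk is universal at the Berry--Esseen rate of a single linear predictor, and independence between blocks is not needed for this. Three points remain open.

First, for the square loss we expect the rate $\sqrt{d/n}$, up to logarithms, to hold on all bounded sets, with no delocalization. We have not proved this. It would extend the optimal rate to designs $X\Sigma_1^{1/2}$ with a dense matrix $\Sigma_1$.

Second, we do not know whether the factor $Q^{C_0}$ can be removed.

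Third, the lower bounds concern Theorem \ref{T1}. We do not claim that the rates of Theorem \ref{T2} are optimal for the Lasso and ridge themselves. The square root in the bound for the optimizer and the restriction $\lambda\ge\lambda_0$ may be artefacts of the proof.

\appendix
\section{Proof of the Lemmas}

\subsection{Concentration results}

We use two standard facts. First, let an $n\times j$ matrix have independent isotropic sub-Gaussian rows. With probability at least $1-2e^{-ct^2}$, all its singular values lie in
\begin{equation}\label{ver}
[\sqrt n-C\sqrt j-t,\ \sqrt n+C\sqrt j+t],
\end{equation}
where $c,C$ depend only on the sub-Gaussian norm \cite[Theorem 5.39]{Ver}. Second, suppose that independent variables $\zeta_j$ satisfy $\sum_jE|\zeta_j|^l\le\frac12l!\,\sigma^2a^{l-2}$ for all integers $l\ge2$. Bernstein's inequality \cite[Theorem 2.10]{BLM} states that
\begin{equation}\label{bern}
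P\Big(\Big|\sum_j(\zeta_j-E\zeta_j)\Big|>\sigma\sqrt{2t}+at\Big)\le2e^{-t}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{Lconc}]
Let $R^{(i)}$ be the optimum with the $i$th term deleted, attained at $\theta^{(i)}$. Then
\[
0\le\Delta_i:=n(R_S-R^{(i)})\le2+(x_i^T\theta^{(i)}-\xi_i)^2.
\]
So $Ee^{c\Delta_i}\le C$, conditionally on the other observations. Let $E_i$ denote expectation given the first $i$ observations. The martingale differences of $nR_S$ are $D_i=(E_i-E_{i-1})\Delta_i$. Jensen's inequality gives $E_{i-1}e^{c|D_i|}\le C$. Since $E_{i-1}D_i=0$, it follows that $E_{i-1}e^{tD_i}\le e^{Ct^2}$ for $|t|\le c$. Iterating over $i$ proves the lemma.
\end{proof}

\subsection{Bounds on the optimizers}

\begin{proof}[Proof of Lemma \ref{Lgrowth}]
Apply \eqref{ver} to whitened sets of columns, and take a union bound over supports. With probability at least $1-Ce^{-cn}$, we have $\|X\|+\|\xi\|\le C\sqrt n$, and $\|Xw\|\ge c\sqrt n\|w\|$ for all $w$ with at most $2j$ nonzero entries, where $j=\lfloor c_1n\rfloor$. These constants, including $c_1>0$, depend only on $K$. For ridge the remaining claim follows from strong convexity.

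For the Lasso put $\hat\beta=\beta_0+\hat\theta_X$. Optimality gives $X^T(Y-X\hat\beta)=\lambda\sqrt n\,z$ for a subgradient $z$ of $\|\cdot\|_1$ at $\hat\beta$. Comparison with $\beta=0$ gives $\|Y-X\hat\beta\|\le\|Y\|\le C\sqrt n$. So $\lambda\|z\|\le C\sqrt n$, with $C$ independent of $\lambda$. For $\lambda\ge\lambda_0$, the set $J=\{l:|z_l|>1/2\}$ therefore has at most $j$ elements. Put $w=\theta-\hat\theta_X$. Since $\hat\beta$ vanishes outside $J$,
\[
\Delta=\frac{\|Xw\|^2}{2n}+\frac\lambda{\sqrt n}\big(\|\hat\beta+w\|_1-\|\hat\beta\|_1-z^Tw\big)\ge\frac{\|Xw\|^2}{2n}+\frac{\lambda\|w_{J^c}\|_1}{2\sqrt n}.
\]
Write $w=w'+w''$, where $w'$ keeps the entries in $J$ and the $j$ largest entries outside $J$. Then $\|w''\|\le\|w_{J^c}\|_1/\sqrt j\le C\Delta$, and
\[
\|w'\|\le C\|Xw'\|/\sqrt n\le C(\sqrt\Delta+\|w''\|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{Ldeloc}]
Fix a block $b$, and put $B_j=B(b,j)$. Let $\theta^j$ minimize $R(\cdot,X)$ among vectors vanishing on the blocks of $B_j$. Put
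\[
y^j=X\theta^j-\xi,\qquad e_j=R(\theta^j,X)-R(\hat\theta_X,X).
\]
The residual $y^{j+1}$ depends only on $\xi$ and the blocks outside $B_{j+1}$. So it is independent of the submatrix $X_{B_j}$, which has at most $dV(j)$ columns. The sub-Gaussian norm bound gives, with probability at least $1-n^{-4}$,
\[
\|X_{B_j}^Ty^{j+1}\|\le C\|y^{j+1}\|\sqrt{dV(j)+\log n}.
\]
The balls stop growing after $k$ steps. Hence this holds for all $b$ and $j$ with probability at least $1-Cn^{-2}$. We work on this event and on that of Lemma \ref{Lgrowth}.

Since $R\ge0$ and $R(0,X)\le C$, we have $e_j\le C$ and $\|y^j\|\le C\sqrt n$. Lemma \ref{Lgrowth} then gives $\|\hat\theta_X\|\le C$ and $\|\theta^j-\hat\theta_X\|\le C\sqrt{e_j}$. The vector $\theta^{j+1}$ is feasible for the problem solved by $\theta^j$, so convexity of $f$ gives
\[
e_{j+1}-e_j\ge\|y^{j+1}-y^j\|^2/(2n).
\]
The penalty is separable. Thus $R(\cdot,X)$ has a subgradient $h$ at $\theta^j$ that is supported on $B_j$. There it equals $X_{B_j}^Ty^j/n$ plus a vector with entries $O(n^{-1/2})$. The last two displays give $\|h\|^2\le C(V(j)\delta^2+e_{j+1}-e_j)$. Also $e_j\le\|h\|\|\theta^j-\hat\theta_X\|\le C\|h\|\sqrt{e_j}$. Therefore $e_j\le C_1(V(j)\delta^2+e_{j+1}-e_j)$ for a constant $C_1$. Equivalently,
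\[
e_j\le\vartheta\,(e_{j+1}+V(j)\delta^2),\qquad\vartheta=\frac{C_1}{1+C_1}<1.
\]
Iterating, for every integer $J\ge0$,
\[
\|(\hat\theta_X)_b\|^2\le Ce_0\le C\vartheta^J+C\delta^2\sum_{j<J}\vartheta^jV(j).
\]
Under polynomial growth let $J\to\infty$. Otherwise use $V(j)\le(K+1)^j$ and take $J=\lfloor\log(1/\delta)/\log(K+1)\rfloor$.
\end{proof}

\subsection{Universality of the optimum}

\begin{proof}[Proof of Lemma \ref{Lhess}]
Let $\langle\cdot\rangle$ average over two independent draws $\theta,\theta'$ from the weights $\pi_\theta\propto e^{-\eta H(\theta,W)}$. Put
\[
u_i=\ell_i'(w_i^T\theta),\quad u_i'=\ell_i'(w_i^T\theta'),\quad q=\theta^T\theta',\quad v=\theta'-q\theta,\quad\zeta_i=\theta^TT_i\theta.
\]
Then $\nabla_WH(\theta,W)=u\theta^T$, $v\in\cV$ and $\|v\|^2=1-q^2$. Differentiating $\Phi$ twice gives
\begin{equation}\label{dec}
\sum_i\tr(T_i\nabla_i^2\Phi)=\Big\langle\sum_i\zeta_i\ell_i''(w_i^T\theta)\Big\rangle-\eta\langle(\zeta u)^T(u-qu')\rangle+\eta\langle\cB_\theta(uu',v)\rangle.
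\end{equation}

\textbf{Step 1: Integration by parts.}
We have $\nabla_W\pi_\theta=-\eta\pi_\theta(u\theta^T-\langle u'\theta'^T\rangle)$. For each $\theta$, let $y\in\R^n$ be a bounded Lipschitz function of $W\theta$, and let $\operatorname{div}y$ be its divergence in that variable. Gaussian integration by parts gives
\begin{equation}\label{I1}
\eta E\langle y^T(u-qu')\rangle=E\langle\operatorname{div}y\rangle-g^{-1/2}E\langle y^TG\theta\rangle.
\end{equation}
Next, for each $\theta$ let $U\in\R^{n\times p}$ be a bounded measurable function of $W\theta$ with $U\theta=0$. Condition on $G\theta$ and integrate by parts in the independent matrix $G(I-\theta\theta^T)$. This gives
\begin{equation}\label{I2}
\eta E\langle u'^TU\theta'\rangle=g^{-1/2}E\langle\tr(U^TG)\rangle.
\end{equation}
We shall also use $E\|G\|\le C\sqrt n$.

\medskip
\textbf{Step 2: Joint fluctuations of $u$ and $\theta$.}
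Let $\sigma=1$ if $q\ge0$, and $\sigma=-1$ otherwise. We claim that
\begin{equation}\label{fl}
\eta E\big\langle\|u(u-\sigma u')\|\,\|v\|\big\rangle\le CL\sqrt{n/g}.
\end{equation}
Put $\omega=\|u^2\|$ and $y=u^3/\omega$, with $y=0$ if $u=0$. Define $\omega',y'$ from $u'$ in the same way. The map $u\mapsto y$ is Lipschitz, $\|y\|\le L$, and $0\le\partial y_i/\partial u_i\le3u_i^2/\omega$. Since $\|u\|^2\le\sqrt n\,\omega$, we get $|\operatorname{div}y|\le3L\sqrt n$ almost everywhere. Symmetrizing \eqref{I1} in $\theta,\theta'$ gives
\[
\eta E\langle D\rangle\le CL\sqrt{n/g},\qquad D:=\omega+\omega'-q(y^Tu'+y'^Tu).
\]
It remains to check the pointwise inequality $\|u(u-\sigma u')\|\|v\|\le4D$. Both sides are unchanged if $(\theta',u')$ is replaced by $(-\theta',-u')$, so let $q\ge0$. The inequality is immediate if $\omega\omega'=0$. Otherwise $a=u/\sqrt\omega$ and $a'=u'/\sqrt{\omega'}$ are unit vectors in the $4$-norm. The number $Z=(a^3-a'^3)^T(a-a')$ satisfies $\frac34\|a(a-a')\|^2\le Z\le4$, and
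\[
D=(\sqrt\omega-\sqrt{\omega'})^2+\sqrt{\omega\omega'}\,\big(2(1-q)+qZ\big).
\]
So $D$ is at least each of $(\sqrt\omega-\sqrt{\omega'})^2$, $\sqrt{\omega\omega'}Z/2$ and $(1-q)(\omega+\omega')$. The first two bounds give
\[
\|u(u-u')\|\le\sqrt\omega\,|\sqrt\omega-\sqrt{\omega'}|+\sqrt{\omega\omega'}\,\|a(a-a')\|\le(1+\sqrt{4/3})\sqrt{(\omega+\omega')D}.
\]
Multiply by $\|v\|\le\sqrt{2(1-q)}$ and use the third bound. This proves \eqref{fl}.

\medskip
\textbf{Step 3: The first two terms of \eqref{dec}.}
We need a splitting fact. Let $\mathcal C$ be compact, convex and symmetric, and suppose that $h^Tx\le a_1\|x\|+a_2$ for all $x\in\mathcal C$. By the minimax theorem,
\[
\min_{\|h^\circ\|\le a_1}\max_{x\in\mathcal C}(h-h^\circ)^Tx=\max_{x\in\mathcal C}(h^Tx-a_1\|x\|)\le a_2.
\]
So the vector $h^\circ$ of least norm with $\max_{x\in\mathcal C}|(h-h^\circ)^Tx|\le a_2$ satisfies $\|h^\circ\|\le a_1$. It depends continuously on $h$, because $h-h^\circ$ is the projection of $h$ onto a fixed closed convex set.

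Apply this to $\zeta$, using \eqref{bil} with $v=\theta$ and $\mathcal C=[-1,1]^n$. We obtain $\zeta^\circ$, depending only on $\theta$, with $\|\zeta^\circ\|\le A_1$ and $\|\zeta-\zeta^\circ\|_1\le A_2$. The part $\zeta-\zeta^\circ$ contributes at most $(L+2\eta L^2)A_2$ to the first two terms of \eqref{dec}. By \eqref{I1} with $y=\zeta^\circ u$, the expected contribution of $\zeta^\circ$ is $g^{-1/2}E\langle(\zeta^\circ u)^TG\theta\rangle$. Its absolute value is at most $CLA_1\sqrt{n/g}$.

\medskip
\textbf{Step 4: The last term of \eqref{dec}.}
Apply the splitting fact to $h=\sum_iu_i^2T_i\theta$ and $\mathcal C=\cV$. By \eqref{bil} we obtain $h^\circ$ with $\|h^\circ\|\le A_1\omega$ and $|(h-h^\circ)^Tx|\le L^2A_2$ on $\cV$. Put
\[
U=\omega^{-2}u^3(h^\circ)^T(I-\theta\theta^T),
\]
with $U=0$ if $u=0$. This matrix has rank at most one, $\|U\|\le LA_1$ and $U\theta=0$. So \eqref{I2} gives $|\eta E\langle u'^TU\theta'\rangle|\le CLA_1\sqrt{n/g}$.

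The difference $\cB_\theta(uu',v)-u'^TU\theta'$ vanishes if $u=0$. Otherwise it equals
\[
\cB_\theta(u(u'-u),v)+(h-h^\circ)^Tv+\omega^{-2}\,(u^2)^T\big(u(u-u')\big)\,(h^\circ)^Tv.
\]
It is also unchanged if $(\theta',u')$ is replaced by $(-\theta',-u')$. Hence its absolute value is at most $2A_1\|u(u-\sigma u')\|\|v\|+3L^2A_2$. Now \eqref{fl} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lpath}]
Put $\bar\kappa(t)=\int_t^{r+1}\kappa$. Since $\gamma\ge1$, we have $\bar\kappa\le\kappa$ and $\kappa(0+)\ge1$. Also $\bar\kappa(r)\le e^{-\gamma r}\le N^{-2}$ and $e^{2\gamma}/\epsilon\le M$.

\medskip
\textbf{Step 1: The derivative along the path.}
Let $h$ be a $C^2$ function on $\R^{n\times p}$ with bounded Hessian. Fix $(i,b)$, and let $W(t)$ be $W_s$ with $\tau_{ib}$ set equal to $t$. Compute $\tilde x_i$ with $\tau_{ib}=0$, and let $z_j\in\R^p$ be its part on the blocks at distance exactly $j$ from $b$. Row $i$ of $W(t)$ has derivative $-(1-s)z_{\lfloor t\rfloor}$ in $t$.

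In row $i$, the matrix $W(j+2)$ involves only blocks at distance at least $j+2$ from $b$. Given the radii, it is therefore independent of the centred vector $z_j$. So $E[z_j^T\nabla_ih(W(j+2))]=0$, and for $t'\le j+2$,
\begin{equation}\label{erase}
E[z_j^T\nabla_ih(W(t'))]=(1-s)\int_{t'}^{j+2}J_j(t)\,dt,\qquad J_j(t):=E[z_j^T\nabla_i^2h(W(t))z_{\lfloor t\rfloor}].
\end{equation}
This is where local dependence replaces independence.

The parameter $s$ enters $Eh(W_s)$ through $\Omega_s$, the factor $1-s$, and the law $\nu_s$. The first contributes $\frac12\sum_iE\tr(\dot\Omega_s\nabla_i^2h)$ to the derivative. The other two contribute the sum over $(i,b)$ of
\[
-\int(1-t')_+E[z_0^T\nabla_ih(W(t'))]\,\nu_s(dt')-\epsilon(1-s)\int_0^{r+1}\bar\kappa(t')E[z_{\lfloor t'\rfloor}^T\nabla_ih(W(t'))]\,dt'.
\]
Let $\mathrm{rem}_{ib}(h)$ be the part of the second term with $t'>r$. Insert \eqref{erase} into everything else and exchange the integrals. The result is
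\[
\sum_{j=0}^{r-1}\int_j^{j+2}\phi_j(t)J_j(t)\,dt,\qquad|\phi_j(t)|\le2e^{2\gamma}\kappa(t),
\]
with deterministic $\phi_j$ that do not depend on $h$. The bound uses $1\le e^{2\gamma}\kappa(t)$ for $t<2$, and $\bar\kappa(t')\le e^{2\gamma}\kappa(t)$ for $t\le t'+2$.

On $(0,r+1)$ the radius $\tau_{ib}$ has density $\epsilon s\kappa$, and it is independent of everything else. So the last sum equals $E\tr(Z_{ib}\nabla_i^2h(W_s))$, where $Z_{ib}$ is the symmetric part of
\[
\sum_{j=0}^{r-1}\mathbf 1\{j<\tau_{ib}<j+2\}\frac{\phi_j(\tau_{ib})}{\epsilon s\,\kappa(\tau_{ib})}\,z_jz_{\lfloor\tau_{ib}\rfloor}^T.
\]
All Hessians are now evaluated at the same matrix $W_s$. With $T_i=\frac12\dot\Omega_s+\sum_bZ_{ib}$, we have shown that
\begin{equation}\label{der}
\frac d{ds}Eh(W_s)=\sum_iE\tr(T_i\nabla_i^2h(W_s))+\sum_{i,b}\mathrm{rem}_{ib}(h).
\end{equation}
Take $h(W)=(w_i^Tv)^2/2$. Its mean does not depend on $s$, and Cauchy--Schwarz gives $|\mathrm{rem}_{ib}(h)|\le CN^{-2}\|v\|^2$. Hence
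\begin{equation}\label{mean}
\|ET_i\|\le CkN^{-2}\le C\alpha.
\end{equation}

\textbf{Step 2: The remainder and the start of the path.}
Suppose that, for each $\theta\in S$, the variables $\Delta_1(\theta),\dots,\Delta_n(\theta)$ are independent with $Ee^{\Delta_i(\theta)/(V\alpha)}\le C$. Jensen's inequality then gives
\begin{equation}\label{max}
E\max_{\theta\in S}\sum_i\Delta_i(\theta)\le V\alpha\log(|S|C^n)\le CV\alpha m.
\end{equation}
The gradient $\nabla_i\Phi$ is the Gibbs average of $u_i\theta$, and $\bar\kappa\le\kappa$. Therefore
\[
\sum_{i,b}|\mathrm{rem}_{ib}(\Phi)|\le\frac LsE\max_\theta\sum_i\Delta_i(\theta),\qquad\Delta_i(\theta)=\sum_b\mathbf 1\{\tau_{ib}>r\}|z_r^T\theta|,
\]
where $z_r$ is the vector attached to $(i,b)$. The number $J$ of indices $b$ with $\tau_{ib}>r$ is binomial with mean at most $1$. Given the radii, $\Delta_i(\theta)$ is a maximum of $2^J$ linear forms in $x_i$. Each block lies in at most $V$ balls of radius $r$, so these forms have squared norm at most $JV^2\alpha^2$. Thus $Ee^{\Delta_i(\theta)/(V\alpha)}\le E(2e^{K/2})^J\le C$. Now \eqref{der} and \eqref{max} prove (a).

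Next take $s=1/N\le\alpha^2$ and $\Delta_i(\theta)=|(w_i-x_i)^T\theta|$, where $w_i$ is row $i$ of $W_s$. The number $J$ of nonzero radii in row $i$ is again binomial with mean at most $1$. They affect at most $JV$ blocks. Given the radii, \eqref{Om} shows that $(w_i-x_i)^T\theta$ is sub-Gaussian with variance proxy $C(J+1)V\alpha^2$. So \eqref{max} applies. Since $|\Phi(W_s)-\Phi(X)|\le L\max_\theta\sum_i\Delta_i(\theta)$, the last claim of the lemma follows.

\medskip
\textbf{Step 3: The bilinear bound.}
Fix $\theta\in S$, $a\in[-1,1]^n$, and $v$ with $\max_b\|v_b\|\le2\alpha$. Put $\rho_b^2=\sum_{b'\in B(b,r)}\|v_{b'}\|^2$. Then $\rho_b\le2\alpha\sqrt V$ and $\sum_b\rho_b^2\le V\|v\|^2$.

The variable $v^TZ_{ib}\theta$ vanishes unless $\tau_{ib}>0$, which has probability at most $s$. Given the radii, it is a sum of at most four products, each with coefficient at most $M/s$. The two factors of each product have sub-Gaussian norms at most $C\rho_b$ and $C\alpha\sqrt V$. Hence
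\[
E|v^TZ_{ib}\theta|^l\le l!\,s\,(M\alpha\rho_b/s)^l\qquad(l\ge2).
\]
The matrix $Z_{ib}$ depends only on the blocks of $x_i$ in $B(b,r)$ and the radii of row $i$ in $B(b,2r)$. Colour $[k]$ greedily with at most $\min(k,V^4)$ colours, so that vertices of the same colour are at distance more than $4r$. Within each colour the $Z_{ib}$ are mutually independent. Apply \eqref{bern} to each colour, and use \eqref{mean} for the mean. For $t\ge n$, with probability at least $1-2ke^{-t}$,
\begin{equation}\label{pt}
|\cB_\theta(a,v)|\le M\alpha\sqrt{t/s}\,\|a\|\|v\|+M\alpha^2t/s.
\end{equation}

It remains to make this uniform. Let $r_1\in\{1,2,4,\dots\}$ with $r_1\le2\sqrt n$, and $r_2\in\{\alpha,2\alpha,4\alpha,\dots\}$ with $r_2\le2$. The sets
\[
\{a:\|a\|\le r_1,\ \|a\|_\infty\le1\}\qquad\text{and}\qquad\{v:\|v\|\le r_2,\ \max_b\|v_b\|\le2\alpha\}
\]
are unit balls of norms. In these norms they have $1/4$-nets of sizes at most $9^n$ and $9^p$. The supremum of a bilinear form over the two balls is at most twice its maximum over the nets.

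Let $t_*\ge n$ be the least $t$ for which \eqref{pt} holds for all $\theta\in S$ and all points of all these nets. There are at most $C\log^2(2n)$ pairs $(r_1,r_2)$. A union bound gives $P(t_*>Cm+x)\le e^{-x}$, and so $Et_*\le Cm$. Rounding $\|a\|$ and $\|v\|$ up to $r_1$ and $r_2$ proves \eqref{bil} when $\|a\|\ge1$ and $\|v\|\ge\alpha$. A smaller nonzero $a$ or $v$ can be scaled up to norm $1$ or $\alpha$ without leaving $[-1,1]^n$ or $\cV$. Scaling back only decreases the term $A_2$. This proves (b).
\end{proof}

\end{document}
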